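# A short proof of the density theorem for automorphic $L$-functions of large level

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the Selberg-type density theorem of Kowalski and Michel for the $L$-functions of primitive forms of weight two and prime level, in both harmonic and natural average. The only mean value estimate used is the large sieve inequality, whose elementary proof is included. We need no trace formula, no Kloosterman sums, no asymptotic evaluation of a moment and no symmetric square $L$-functions.

## 1 Introduction

To bound the analytic rank of $J_0(q)$ by a constant times its dimension without the Riemann Hypothesis, Kowalski and Michel [KM1, KM2] proved a density theorem which remains effective at distance $1/\log q$ from the critical line. Its model is Selberg's theorem for Dirichlet characters [Sel, Theorem 4]. The difficulty is that no factor tending to infinity with $q$ may be lost. We show that the large sieve is nevertheless enough.

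Let $S_2(q)^+$ be the set of primitive forms of weight 2 and level $q$, and write
$$f(z)=\sum_{n\ge1}\lambda_f(n)n^{1/2}e(nz),\qquad L(f,s)=\sum_{n\ge1}\lambda_f(n)n^{-s},\qquad (f,f)=\int_{\Gamma_0(q)\backslash\mathbf H}|f|^2\,dx\,dy.$$
For complex numbers $\alpha_f$ indexed by $S_2(q)^+$, the harmonic average and its Hilbert norm are
$$\sum_f^h\alpha_f=\sum_{f\in S_2(q)^+}\frac{\alpha_f}{4\pi(f,f)},\qquad \|\alpha_f\|=\Big(\sum_f^h|\alpha_f|^2\Big)^{1/2}.$$
Let $N(f,\alpha,t_1,t_2)$ count, with multiplicity, the zeros $\beta+i\gamma$ of $L(f,s)$ with $\beta\ge\alpha$ and $t_1\le\gamma\le t_2$.

**Theorem 1.1** *Let $q$ be prime and $0<c<1/2$. Suppose that*
$$T\ge1,\qquad -T\le t_1<t_2\le T,\qquad t_2-t_1\ge\frac1{\log q},\qquad \alpha\ge\frac12+\frac1{\log q}.$$
*Then*
$$\sum_f^hN(f,\alpha,t_1,t_2)\ll T^2q^{-c(\alpha-1/2)}(\log q)(t_2-t_1)\tag{1}$$
*and*
$$\sum_{f\in S_2(q)^+}N(f,\alpha,t_1,t_2)\ll T^2q^{1-c(\alpha-1/2)}(\log q)(t_2-t_1).\tag{2}$$
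*The implied constants depend only on $c$. Moreover, (1) holds for every level $q$, prime or not.*

This contains the main theorem of [KM1], Theorem 1.3, which has $c<1/8$ and an unspecified power of $T$. The non-vanishing theorem and the other two density theorems of that paper are not considered here.

The proof in [KM1] evaluates a mollified second moment by Petersson's formula and Weil's bound. It diagonalizes the resulting quadratic form, and estimates it using the zero-free region of $\zeta$. For (2), the computation is repeated with a partial sum of $L(\mathrm{Sym}^2f,1)$ inserted. This requires the analytic theory of the symmetric square, a mean value theorem for its coefficients, and a lower bound for $(f,f)$. Later work on this family [KM2, KM3, GH] and on related ones [Ho, Yi] also starts from a trace formula evaluation of the second moment.

We keep Selberg's scheme (a mollifier, convexity, and his zero-counting lemma) and replace both computations.

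* **The mollified moment.** The quotient $L(f,w)/L(f,z)$ is a linear form in the $\lambda_f(n)$ with explicit coefficients, whose $\ell^2$ norm near the critical line is at most a power of $2+|w-z|\log q$. If both the mollifier and the approximate functional equation are smoothed on the scale of $\log n/\log q$, the mollified $L$-function is controlled by an average of such quotients, concentrated on $|w-z|\ll1/\log q$. The triangle inequality and the large sieve then lose only a constant.

* **The harmonic weight.** We bound the norm $\|N(f,\alpha,t_1,t_2)\|$ instead of the mean. The same large sieve gives $\|(f,f)\|\ll q$. Both (1) and (2) then follow by Cauchy–Schwarz.

Several ingredients are borrowed. The proof of the large sieve is Iwaniec's, given in weight one in [Du]. Mollified moments are written as integrals of quotients in [CS]; see also [Yo]. Smooth cutoffs on the logarithmic scale are used in a similar way for sieve weights in [GT, Appendix D]. The weight is already removed by Cauchy–Schwarz in [KM1, §7.5], at the cost of powers of $\log q$. Finally, mollifiers of length $q^{1/2-\epsilon}$, which account for our range of $c$, were reached in [KM3, GH] by an analysis of off-diagonal terms.

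Section 2 contains the large sieve and the expansion of the quotient. We prove (1) in Section 3 and (2) in Section 4.

## 2 Preliminaries

The level is arbitrary until Section 4. We may suppose $q\ge11$, since otherwise $S_2(q)^+$ is empty. We put
$$\delta=\frac1{\log q}<\frac12,$$
and write $\varepsilon$ for the trivial character modulo $q$.

We use the following classical facts (see [IK, Chapter 14]). Primitive forms are pairwise orthogonal and are eigenfunctions of the Fricke involution $z\mapsto-1/(qz)$. Their coefficients are real and satisfy $\lambda_f(1)=1$, $\lambda_f(n)\ll_f n^{1/2}$ and
$$\lambda_f(m)\lambda_f(n)=\sum_{d\mid(m,n)}\varepsilon(d)\lambda_f(mn/d^2).\tag{3}$$
For $\operatorname{Re}s\ge2$ we have the absolutely convergent expansions
$$L(f,s)^{-1}=\prod_p\big(1-\lambda_f(p)p^{-s}+\varepsilon(p)p^{-2s}\big)=:\sum_{m\ge1}\mu_f(m)m^{-s}.$$
The function $L(f,s)$ is entire and of polynomial growth in vertical strips. Its completion
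$$\Lambda(f,s)=\Big(\frac{\sqrt q}{2\pi}\Big)^s\Gamma(s+\tfrac12)L(f,s)$$
is entire, bounded in vertical strips, and satisfies $\Lambda(f,s)=\pm\Lambda(f,1-s)$.

### 2.1 The large sieve

The following inequality is that of [DFI], with a logarithm removed by Iwaniec's argument.

**Lemma 2.1** *For $X\ge1$ and any complex numbers $a_n$,*
$$\Big\|\sum_{n\le X}a_n\lambda_f(n)\Big\|^2\ll\Big(1+\frac Xq\Big)\sum_{n\le X}|a_n|^2,$$
*with an absolute constant. In particular $\|1\|\ll1$.*

*Proof.* — For $z=x+iy\in\mathbf H$, let $\nu(z)$ be the number of $\gamma\in\Gamma_\infty\backslash\Gamma_0(q)$ with $\operatorname{Im}\gamma z>1/X$. The bottom rows $\pm(qa,d)$ of these cosets give $2\nu(z)$ primitive vectors $qaz+d$ of the lattice $\mathbf Zqz+\mathbf Z$. This lattice has covolume $qy$, and the vectors lie in the disc of radius $\sqrt{Xy}$ about $0$.

If $\nu(z)\ge2$, order the vectors by argument. Consecutive ones form with $0$ a total of $2\nu(z)$ non-overlapping triangles inside the disc, each of area at least $qy/2$. Thus in all cases $\nu(z)\le1+\pi X/q$.

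By Parseval's formula and unfolding, every cusp form $g$ of weight 2 and level $q$ therefore satisfies
$$\sum_{n\ge1}|\lambda_g(n)|^2e^{-4\pi n/X}=4\pi\int_{1/X}^\infty\!\int_0^1|g|^2\,dx\,dy\le\Big(1+\frac{\pi X}q\Big)4\pi(g,g).\tag{4}$$
Put $P_f=\sum_{n\le X}a_n\lambda_f(n)$ and take $g=\sum_f^h\overline{P_f}\,f$. Then
$$\sum_{n\le X}a_n\lambda_g(n)=\|P_f\|^2=4\pi(g,g).$$
Cauchy–Schwarz and (4) give $\|P_f\|^4\le e^{4\pi}(1+\pi X/q)\|P_f\|^2\sum|a_n|^2$. □

For a convergent infinite series it follows that
$$\Big\|\sum_{n\ge1}a_n\lambda_f(n)\Big\|\ll\Big(\sum_{n\ge1}|a_n|^2\Big)^{1/2}+\frac1q\Big(\sum_{n\ge1}n^2|a_n|^2\Big)^{1/2}.\tag{5}$$
Indeed, the first term accounts for $n\le q$, and for $k\ge0$ the block $2^kq<n\le2^{k+1}q$ contributes $O(2^{-k/2})$ times the second term.

### 2.2 The quotient of two values of $L(f)$

**Lemma 2.2** *There are functions $r_n(w,z)$, independent of $f$, each holomorphic and bounded for $\operatorname{Re}w,\operatorname{Re}z\ge1/2+\delta$, such that*
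$$\frac{L(f,w)}{L(f,z)}=\sum_{n\ge1}r_n(w,z)\lambda_f(n),\tag{6}$$
*with absolute and uniform convergence on $\operatorname{Re}w=\operatorname{Re}z=5/2$. Moreover, if $j\in\{0,1\}$ and $\operatorname{Re}w=\operatorname{Re}z=1/2+j+\delta$, then*
$$\sum_{n\ge1}n^{2j}|r_n(w,z)|^2\le\Big(2+\frac{|w-z|}\delta\Big)^{33}.\tag{7}$$

*Proof.* — Put $x=p^{-w}$ and $y=p^{-z}$. By (3), the Euler factor of the quotient at $p$ is
$$\big(1-\lambda_f(p)y+\varepsilon(p)y^2\big)\sum_{k\ge0}\lambda_f(p^k)x^k=\sum_{k\ge0}r_{p,k}\lambda_f(p^k),$$
where
$$r_{p,0}=1-\varepsilon(p)y(x-y),\qquad r_{p,k}=x^{k-1}(x-y)\big(1-\varepsilon(p)xy\big)\quad(k\ge1).$$
Define $r_n=\prod_pr_{p,v_p(n)}$. In the stated region $|r_{p,0}-1|\le2p^{-1-2\delta}$, so $r_n$ is holomorphic and bounded there. On $\operatorname{Re}w=\operatorname{Re}z=5/2$ we have $|r_{p,k}|\le3p^{-5k/2}$, hence $r_n\ll n^{-2}$. Expanding the Euler product gives (6).

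To prove (7), let $\tau=|w-z|$ and $e_p=p^{-1-2\delta}\min(2,\tau\log p)$. Now $|x|=|y|=p^{-1/2-j-\delta}$ and $|x-y|\le|x|\min(2,\tau\log p)$. Hence
$$\sum_{k\ge0}p^{2jk}|r_{p,k}|^2=|r_{p,0}|^2+\frac{p^{2j}|x-y|^2\,|1-\varepsilon(p)xy|^2}{1-p^{-1-2\delta}}\le(1+e_p)^2+9e_p\le\exp(11e_p).$$
For $a>0$ we have $\min(2,a)\le3(1-e^{-a})$ and $1/a\le\zeta(1+a)\le1+1/a$. Therefore
$$\sum_pe_p\le3\sum_p\big(p^{-1-2\delta}-p^{-1-2\delta-\tau}\big)\le3\log\frac{\zeta(1+2\delta)}{\zeta(1+2\delta+\tau)}\le3\log\Big(2+\frac\tau\delta\Big).$$
Taking the product over $p$ gives (7). □

## 3 The density theorem in harmonic average

From now on, implied constants depend only on $c$ unless otherwise indicated.

### 3.1 The mollifier

Fix $\theta$ with $c<\theta<1/2$, and define $\eta>0$ by
$$\tfrac12+\theta+3\eta=1.\tag{8}$$
Fix a smooth, even, real function $\varphi$ of integral 1, with support in $(-\eta,\eta)$, and put
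$$K(u)=\int_{\mathbf R}\varphi(x)q^{xu}\,dx,\qquad V(u)=q^{(\theta+\eta)u}K(u).$$
Then $K$ is entire, even, real on the real axis, and $K(0)=1$. Integration by parts gives
$$K(u)\ll q^{\eta|\operatorname{Re}u|}(1+|u|/\delta)^{-20}.\tag{9}$$

For $y>0$, let $\psi(y)$ be the integral of $\varphi$ over the set of $x$ with $q^{\theta+\eta+x}>y$. It equals 1 for $y\le q^\theta$, vanishes for $y\ge q^{\theta+2\eta}$, and has Mellin transform $V(v)/v$. Our mollifier is the Dirichlet polynomial
$$M(f,s)=\sum_{m\ge1}\frac{\mu_f(m)\psi(m)}{m^s}=\frac1{2\pi i}\int_{(2)}\frac{V(v)}{L(f,s+v)}\,\frac{dv}v,\tag{10}$$
where the second expression holds for $\operatorname{Re}s\ge0$ by Mellin inversion.

### 3.2 Estimate on the critical line

**Proposition 3.1** *For all real $t$,*
$$\big\|L(f,\tfrac12+it)M(f,\tfrac12+it)\big\|\ll(1+|t|)^2.$$

*Proof.* — Let
$$I(s)=\frac1{2\pi i}\int_{(2)}\Lambda(f,s+u)e^{u^2}K(u)\frac{du}u.$$
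Moving the contour to $\operatorname{Re}u=-2$ and using the functional equation gives $\Lambda(f,s)=I(s)\pm I(1-s)$. Take $s=1/2+it$. Then $I(1-s)=\overline{I(s)}$, so $|L(f,s)|\le2|S_f|$, where
$$S_f=\frac1{2\pi i}\int_{(2)}L(f,s+u)U(u)\frac{du}u,\qquad U(u)=\Big(\frac{\sqrt q}{2\pi}\Big)^u\frac{\Gamma(1+it+u)}{\Gamma(1+it)}e^{u^2}K(u).$$
For $0\le\operatorname{Re}u\le2$, Stirling's formula shows that the gamma quotient is $\ll(1+|t|)^2(1+|u|)^{5/2}e^{\pi|u|/2}$. The factor $e^{u^2}$ absorbs the growth in $u$. So for $u$ and $v$ in this strip, (9) gives
$$U(u)\ll\frac{(1+|t|)^2\,q^{(1/2+\eta)\operatorname{Re}u}}{(1+|u|/\delta)^{20}},\qquad V(v)\ll\frac{q^{(\theta+2\eta)\operatorname{Re}v}}{(1+|v|/\delta)^{20}}.\tag{11}$$

By (10) and (6), we have $S_fM(f,s)=\sum_na_n\lambda_f(n)$, where the coefficients
$$a_n=\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}r_n(s+u,s+v)\,U(u)V(v)\,\frac{du}u\frac{dv}v$$
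do not depend on $f$.

Let $j\in\{0,1\}$. In each $a_n$, move both contours to the line of real part $j+\delta$; no pole is crossed. Apply Minkowski's inequality, then (7) and (11), noting that $2+|u-v|/\delta\le2(1+|u|/\delta)(1+|v|/\delta)$. This gives
$$\Big(\sum_nn^{2j}|a_n|^2\Big)^{1/2}\ll(1+|t|)^2\,q^{(1/2+\theta+3\eta)(j+\delta)}\Big(\int_{(j+\delta)}\Big(1+\frac{|u|}\delta\Big)^{-3}\frac{|du|}{|u|}\Big)^2.$$
Since $|u|\ge\delta$ on the line, the integral is at most $\int_{\mathbf R}(1+|y|/\delta)^{-3}\,dy/\delta=1$. By (8), the power of $q$ equals $q^{j+\delta}=eq^j$. Thus both terms on the right of (5) are $O((1+|t|)^2)$. □

Put $E(f,s)=L(f,s)M(f,s)-1$. Since $\psi(m)=1$ for $m\le q^\theta$, the Dirichlet series of $E(f,s)$ is supported on $n>q^\theta$. Hence
$$E(f,s)=O_{f,c}(q^{-\theta\sigma})\qquad(\sigma=\operatorname{Re}s\ge2).\tag{12}$$
No uniformity in $f$ or $q$ will be needed in (12).

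**Corollary 3.2** *For $\sigma=\operatorname{Re}s\ge1/2$,*
$$\|E(f,s)\|\ll|s|^2q^{-\theta(\sigma-1/2)}.$$

*Proof.* — Let $(b_f)$ be any vector with $\|b_f\|=1$. The function
$$s^{-2}q^{\theta(s-1/2)}\sum_f^hb_fE(f,s)$$
is holomorphic for $\sigma\ge1/2$. It has polynomial growth in this half-plane, by (12) and the growth of $L(f,s)$ in strips. On the boundary it is $O(1)$, by Proposition 3.1 and $\|1\|\ll1$. By the Phragmén–Lindelöf principle, the same bound holds in the whole half-plane. Now take the supremum over $(b_f)$. □

### 3.3 Counting the zeros

We use the following form of [Sel, Lemma 14].

**Lemma 3.3** *Let $0<b<b'$, $H=\pi/(2b)$ and $t_0\in\mathbf R$. Let $F$ be entire, with $F(s)=1+O(e^{-b'\sigma})$ for $\sigma\ge2$. Then*
$$\begin{aligned}
\frac{2\pi}b\sum_{\beta+i\gamma}\sinh\big(b(\beta-\tfrac12)\big)\cos\big(b(\gamma-t_0)\big)
={}&\int_{-H}^H\cos(bt)\log|F(\tfrac12+it_0+it)|\,dt\\
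&+\sum_\pm\int_0^\infty\sinh(bx)\log|F(\tfrac12+x+it_0\pm iH)|\,dx,
\end{aligned}$$
*where the sum is over the zeros of $F$ with $\beta>1/2$ and $|\gamma-t_0|<H$, counted with multiplicity.*

*Proof.* — On the rectangle $1/2\le\sigma\le X$, $|t-t_0|\le H$, apply Green's identity to $\log|F|$ and
$$h(\sigma+it)=\sinh\big(b(\sigma-\tfrac12)\big)\cos\big(b(t-t_0)\big).$$
The Laplacian of $\log|F|$ is $2\pi$ times the counting measure of the zeros. The function $h$ is harmonic and vanishes on the left, top and bottom sides. Its inward normal derivatives there are $b$ times the weights in the integrals above.

On the right side, $\log|F|$ and its gradient are $O(e^{-b'X})$, by the hypothesis and Cauchy's estimate. So the contribution of that side tends to 0 as $X\to\infty$. If $F$ has zeros on the boundary, translate the rectangle slightly and pass to the limit, the logarithmic singularities being integrable. □

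**Proposition 3.4** *For any level $q$, and for $T,t_1,t_2,\alpha$ as in Theorem 1.1,*
$$\|N(f,\alpha,t_1,t_2)\|\ll T^2q^{-c(\alpha-1/2)}(\log q)(t_2-t_1).$$

*Proof.* — Let $|t_0|\le T$. By (12), Lemma 3.3 applies to $F(s)=L(f,s)M(f,s)$ with $b=c\log q$ and $b'=\theta\log q$. Here $H=\pi\delta/(2c)$, so $\delta<H\ll\delta$.

All terms in the sum over zeros are non-negative. A zero of $L(f,s)$ with $\beta\ge\alpha\ge1/2+\delta$ and $|\gamma-t_0|\le\delta$ contributes at least
$$\tfrac12(1-e^{-2c})\cos(\tfrac12)\,q^{c(\alpha-1/2)}.$$
Since $\log|F|\le|E|$, we obtain for each $f$
$$\begin{aligned}
\delta\,q^{c(\alpha-1/2)}N(f,\alpha,t_0-\delta,t_0+\delta)\ll{}&\int_{-H}^H|E(f,\tfrac12+it_0+it)|\,dt\\
&+\sum_\pm\int_0^\infty q^{cx}|E(f,\tfrac12+x+it_0\pm iH)|\,dx.
\end{aligned}$$
By Minkowski's inequality and Corollary 3.2, the norm of the right side is
$$\ll T^2\Big(H+\int_0^\infty(1+x)^2q^{-(\theta-c)x}\,dx\Big)\ll T^2\delta.$$
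Finally, $[t_1,t_2]$ is covered by at most $2(t_2-t_1)/\delta$ intervals $[t_0-\delta,t_0+\delta]$ with $|t_0|\le T$. The triangle inequality completes the proof. □

Since $\sum_f^hN(f,\alpha,t_1,t_2)\le\|1\|\,\|N(f,\alpha,t_1,t_2)\|$, this proves (1).

## 4 The density theorem in natural average

It remains to bound the Petersson norms on average.

**Proposition 4.1** *For $q$ prime, $\|4\pi(f,f)\|\ll q$, with an absolute constant.*

**Remark.** — Much finer information follows from the moments of $L(\mathrm{Sym}^2f,1)$; see [Ro]. The point here is that Lemma 2.1 suffices.

*Proof.* — Let $\mathcal D$ be the usual fundamental domain of $SL_2(\mathbf Z)$, on which $|x|\le1/2$ and $y\ge\sqrt3/2$. As $q$ is prime, $\mathcal D$ and its images under $z\mapsto-1/(z+j)$, for $0\le j<q$, form a fundamental domain of $\Gamma_0(q)$.

The Fricke involution preserves the measure $|f|^2dx\,dy$ and carries these images to the non-overlapping sets $(\mathcal D+j)/q$. Their union lies in a vertical strip of width 1 above the line $y=1/(4\pi q)$, and the same is true of $\mathcal D$. The equality in (4), with $X=4\pi q$, followed by (3), gives
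$$4\pi(f,f)\le2\sum_{n\ge1}\lambda_f(n)^2e^{-n/q}=2\sum_{m\ge1}w_m\lambda_f(m^2),$$
where
$$0\le w_m=\sum_{d\ge1}\varepsilon(d)e^{-dm/q}\le\frac1{e^{m/q}-1}\ll\min\Big(\frac qm,\frac{q^2}{m^2}\Big).$$
For $D=1,2,4,\dots$, Lemma 2.1 with $X=4D^2$ yields
$$\begin{aligned}
\Big\|\sum_{D\le m<2D}w_m\lambda_f(m^2)\Big\|&\ll\Big(1+\frac D{\sqrt q}\Big)\sqrt D\,\min\Big(\frac qD,\frac{q^2}{D^2}\Big)\\
&\le\frac q{\sqrt D}+q\min\Big(\sqrt{\frac Dq},\sqrt{\frac qD}\Big).
\end{aligned}$$
Summing these geometric progressions over $D$ gives $O(q)$. □

By Cauchy–Schwarz,
$$\sum_{f\in S_2(q)^+}N(f,\alpha,t_1,t_2)=\sum_f^h4\pi(f,f)\,N(f,\alpha,t_1,t_2)\le\|4\pi(f,f)\|\;\|N(f,\alpha,t_1,t_2)\|.$$
Propositions 3.4 and 4.1 now give (2), and Theorem 1.1 is proved.
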